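\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide,enumitem}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\newcommand{\rmd}{\mathrm d}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cont}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\begin{document}

\title{Rates and limit laws for broadband Whittle estimation of long range dependent trawl processes}
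\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Doukhan, Roueff and Rynkiewicz proved that the broadband Whittle estimator is consistent for long range dependent discrete time trawl processes. We obtain its rate and its limit law. In a finite dimensional model, and for an arbitrary seed process, the estimator is $\sqrt n$-consistent if and only if one explicit random variable has finite variance, and it is then asymptotically normal. For L\'evy, mixed Poisson and binomial seeds the condition reduces to a finite fourth moment, for every memory parameter in $(0,1/2)$. In the infinite dimensional model we give rates for all components of the estimator. For the trawl sequences studied by these authors, the memory parameter is estimated at rate $n^{-1/(2+\alpha^*)}$, where $\alpha^*$ is the trawl exponent. This exponent cannot be improved for the Poisson seed. For non-Gaussian L\'evy seeds we also prove a central limit theorem in the infinite dimensional model.
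\end{abstract}

\noindent{\it Keywords:} trawl processes; long memory; Whittle estimation; quadratic forms; sieves

\noindent{\it MSC:} 62M10; 62M15; 62F12; 60F05

\section{Introduction}\label{sec:intro}

Let $(\gamma_k)_{k\in\Z}$ be i.i.d.\ copies of a random function $\gamma$, the \emph{seed}, and let $(a_j)_{j\ge0}$ be a sequence tending to zero, the \emph{trawl sequence}. The \emph{discrete time trawl process}
\begin{equation}\label{eq:trawl}
X_k=\sum_{j\ge0}\gamma_{k-j}(a_j),\qquad k\in\Z,
\end{equation}
was introduced in \cite{DJLS} as a counterpart of the continuous time model of \cite{BLSV14}. We always assume the following.
\begin{enumerate}[label=(A-\arabic*),series=hyp]
\item\label{A1} $\sum_{j\ge0}\big(|\E\gamma(a_j)|+\var\gamma(a_j)\big)<\infty$.
\end{enumerate}
Then $X$ is stationary, ergodic and square integrable \cite[Lemma~1]{DRR}. For a L\'evy seed and $a_j\sim cj^{-\alpha^*}$ with $1<\alpha^*<2$, it has long memory with parameter $d^*=1-\alpha^*/2$. Its partial sums have a Gaussian limit if the seed is Brownian, and an $\alpha^*$-stable limit if the seed is Poisson \cite{DJLS}.

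Integrals without a differential are taken over $[-\pi,\pi]$ with respect to $\rmd\la/2\pi$, and so are $\ip\cdot\cdot$, $\|\cdot\|_p$, convolutions and spectral densities. We write $\cont$ for the even continuous $2\pi$-periodic real functions with the sup norm, $\cP_m\subset\cont$ for the trigonometric polynomials of degree at most $m$, and $c_k(h)$ for the Fourier coefficients of $h$. Set
\[
\omega(\la)=|1-\rme^{-\rmi\la}|,\qquad f_d=\omega^{-2d}.
\]
Following Doukhan, Roueff and Rynkiewicz \cite{DRR}, we use an additive spectral model.
\begin{enumerate}[resume*=hyp]
\item\label{A2} The spectral density of $X$ is everywhere positive and equals
\begin{equation}\label{eq:model}
f=c^*(f_{d^*}+h^*),
\end{equation}
where $c^*>0$, $d^*\in(0,1/2)$, $h^*\in\cont$ and $c_k(h^*)=O(|k|^{-1-s})$ for some $s>0$. We put $\alpha^*=2-2d^*$.
\end{enumerate}
The periodogram and the Whittle contrast are
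\[
I_n(\la)=\frac1n\Big|\sum_{t=1}^n(X_t-\bar X_n)\rme^{-\rmi t\la}\Big|^2,\qquad
\Lambda_n(d,h)=\ln\int\frac{I_n}{f_d+h}+\int\ln(f_d+h).
\]
The estimator $(\hat d_n,\hat h_n)$ is a measurable minimizer of $\Lambda_n$ over a parameter set, and
\[
\hat c_n=\int\frac{I_n}{f_{\hat d_n}+\hat h_n},\qquad \hat f_n=\hat c_n(f_{\hat d_n}+\hat h_n).
\]
The main result of \cite{DRR}, Theorem~2 there, is strong consistency. Let $X$ be ergodic with spectral density \eqref{eq:model}, and let $K\subset[0,1/2]\times\cont$ be a compact set which contains $(d^*,h^*)$ and on which $f_d+h>0$. If one minimizes over $K$, or over suitable approximating subsets of $K$, then $(\hat c_n,\hat d_n,\hat h_n)\to(c^*,d^*,h^*)$ almost surely. No rate is given, and finer asymptotics are left as an open problem.

The available limit theory does not answer this question. Whittle's estimator is asymptotically normal at rate $\sqrt n$ for Gaussian and linear long memory processes \cite{FT,GS}, but this can fail for non-linear functions of a Gaussian process \cite{GT}. The results of \cite{BDL} and \cite{Nor} allow non-linear processes, and the latter covers trawl processes, but both require short memory. So does the central limit theorem for pairwise likelihood in \cite{BLSV23}. When long memory comes from heavy tailed durations, as it does for a Poisson seed, sample autocovariances typically have stable limits \cite{HHS}. The closest result on rates that we know of is due to Fa\"y, Roueff and Soulier \cite{FRS}. For the infinite source Poisson process observed in discrete time, their wavelet estimator of the memory parameter has rate at best $n^{-(2-\alpha^*)/(4-\alpha^*)}$.

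We settle the question of $\sqrt n$-consistency in finite dimensional models, by a condition that is necessary and sufficient for every seed. The condition holds for the Poisson seed on the whole long memory range, for the following reason. A Poisson point that stays in the trawl for a time $L$ contributes about $L$ to a sample autocovariance. It contributes only $O(L^{\alpha^*-1}\ln L)$ to the Whittle score, because the weight $1/f$ vanishes at the origin. The tail index of $L$ is $\alpha^*$, and $2(\alpha^*-1)<\alpha^*$ precisely when $\alpha^*<2$. That differencing can remove the effect of memory on quadratic statistics of trawl processes was observed, in a high frequency setting, in \cite{SV}.

We then let $h$ range over $\cP_m$ with $m\to\infty$. This is an additive analogue of the broadband methods known for Gaussian series \cite{MS}. Under a fourth moment condition, the stochastic error of $\hat d_n$ is at most of order $(m^{\alpha^*}/n)^{1/2}$. For L\'evy seeds with jumps this order is exact, and it exceeds the Gaussian order $(m/n)^{1/2}$. For the trawl sequences of \cite[Section~3.3]{DRR} the resulting rate is $n^{-1/(2+\alpha^*)}$, which is faster than the rate of \cite{FRS} for every $\alpha^*\in(1,2)$.

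Section~\ref{sec:main} states the general theorems and Section~\ref{sec:ex} applies them to specific seeds. Section~\ref{sec:norms} develops the deterministic estimates needed when $m\to\infty$. The proofs of the theorems are in Section~\ref{sec:proofs}, and Section~\ref{sec:conc} lists what remains open.

\section{Main results}\label{sec:main}

\subsection{Results on trawl processes}

Let $\xi(j)=\gamma(a_j)-\E\gamma(a_j)$ for $j\ge0$ and $\xi(j)=0$ for $j<0$. Define $\xi_i$ from $\gamma_i$ in the same way, so that $X_t-\E X_t=\sum_i\xi_i(t-i)$. For $x\in\ell^2(\Z)$ put $\hat x(\la)=\sum_jx(j)\rme^{-\rmi j\la}$ and
\[
\|x\|_v^2=\int v\,|\hat x|^2,\qquad v(\la)=|\la|^{2d^*}\ln(2\pi/|\la|).
\]
By \ref{A1}, $\xi\in\ell^2$ almost surely, and $\Gamma=\hat\xi$ satisfies $\E|\Gamma|^2=f$. Our criterion involves the integrable random variable
\[
\cE=\|\xi\|_v^2=\int v\,|\Gamma|^2 .
\]
With $\Gamma'$ an independent copy of $\Gamma$, we set, for an even real function $\psi$,
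\[
S_n(\psi)=\int\psi\Big(\frac{I_n}f-1\Big),\qquad
Z(\psi)=\int\psi\,\frac{|\Gamma|^2}f,\qquad
Z'(\psi)=\int\psi\,\frac{\Gamma\,\overline{\Gamma'}}f .
\]

\begin{theo}\label{th:qf}
Assume \ref{A1} and \ref{A2}. Let $\psi$ be even and real with $|\psi(\la)|\le C\ln(2\pi/|\la|)$.
\begin{enumerate}[label=(\roman*)]
\item If $\E\,\cE^2<\infty$, then $\sqrt n\,S_n(\psi)$ converges in law to a centered normal variable with variance $2\|\psi\|_2^2+\var Z(\psi)-2\E Z'(\psi)^2$.
\item If $\psi(\la)\asymp\ln(2\pi/|\la|)$ and $\sqrt n\,S_n(\psi)$ is tight, then $\E\,\cE^2<\infty$.
\item If $\E\,\cE^p<\infty$ for some $p\in(1,2)$, then $S_n(\psi)=O_P(n^{1/p-1})$.
\end{enumerate}
\end{theo}

\subsection{Parametric Whittle estimation}

We first take a smooth finite dimensional parameter set.
\begin{enumerate}[resume*=hyp]
\item\label{A3} The set $\Theta\subset[0,1/2]\times\R^k$ is compact. The map $(d,\vartheta)\mapsto h_{d,\vartheta}$ from $\Theta$ to $\cont$ is continuous, is one-to-one in $\vartheta$ for each $d$, and satisfies $f_d+h_{d,\vartheta}>0$. We have $h^*=h_{d^*,\vartheta^*}$ for an interior point $(d^*,\vartheta^*)$ of $\Theta$. The map is twice continuously differentiable near this point, and its $k$ derivatives in $\vartheta$ at this point are linearly independent.
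\end{enumerate}
This includes $h\in\cP_N$ with $N$ fixed, and the ARFIMA family as parameterized in \cite{DRR}. For $\theta=(c,d,\vartheta)$ write $f_\theta=c(f_d+h_{d,\vartheta})$, and let
\[
\varphi=\nabla_\theta\ln f_\theta\big|_{\theta=\theta^*},\qquad J=\int\varphi\varphi^\top .
\]
Let $\hat\theta_n$ be the estimator obtained by minimizing $\Lambda_n(d,h_{d,\vartheta})$ over $\Theta$.

\begin{theo}\label{th:par}
Under \ref{A1}--\ref{A3}, the sequence $\sqrt n(\hat\theta_n-\theta^*)$ is tight if and only if $\E\,\cE^2<\infty$. In that case it converges in law to the centered normal distribution with covariance
\[
2J^{-1}+J^{-1}\Delta J^{-1},\qquad \Delta=\cov Z(\varphi)-2\,\E\big[Z'(\varphi)Z'(\varphi)^\top\big].
\]
If only $\E\,\cE^p<\infty$ for some $p\in(1,2)$, then $\hat\theta_n-\theta^*=O_P(n^{1/p-1})$.
\end{theo}

\subsection{Whittle estimation with a growing number of parameters}

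Fix $B$ with $\|h^*\|_\infty<B$ and $\inf(f_{d^*}+h^*)>1/B$. For $m=m_n\to\infty$, we now minimize $\Lambda_n$ over
\[
K_m=\{(d,h)\in[0,1/2]\times\cP_m:\ \|h\|_\infty\le B,\ f_d+h\ge1/B\}.
\]
In contrast with \cite{DRR}, these sets need not lie in a common compact set. Let
\[
\Gamma_{n,i}(\la)=\sum_{t=1}^n\xi_i(t-i)\rme^{-\rmi t\la}
\]
be the contribution of $\gamma_i$ to the discrete Fourier transform of the sample. We use a moment condition and a smoothness condition, both of which are checked in Section~\ref{sec:ex}.
\begin{enumerate}[resume*=hyp]
\item\label{A4} With $\nu=\alpha^*$, we have $\sum_i\E|\Gamma_{n,i}(\la)|^4\le Cn|\la|^{-\nu}f(\la)^2$ for all $n\geq1$ and $0<|\la|\le\pi$.
\item\label{A5} For some $\beta>2d^*$, we have $c_k(h^*)-c_{k+1}(h^*)=O(k^{-\alpha^*-\beta})$ as $k\to\infty$.
\end{enumerate}

\begin{theo}\label{th:sieve}
Assume \ref{A1}, \ref{A2}, \ref{A4} and \ref{A5}. Let $m\to\infty$ with $m^{2+2d^*}=o(n)$, and put
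\[
\rho_n=(m^{\alpha^*}/n)^{1/2}+m^{-\beta}.
\]
Then
\begin{gather*}
\hat d_n-d^*=O_P(\rho_n),\qquad \hat c_n-c^*=O_P(\rho_n\ln m),\qquad \|\hat h_n-h^*\|_\infty=O_P(m^{2d^*}\rho_n),\\
\|\hat f_n/f-1\|_2=O_P\big((m/n)^{1/2}+m^{-\beta-1/2}\big).
\end{gather*}
If \ref{A4} holds with $\nu=0$, then also $\hat d_n-d^*=O_P\big((m/n)^{1/2}+m^2/n+m^{-\beta}\big)$.
\end{theo}

All these bounds tend to zero. The choice $m\asymp n^{1/(2\beta+\alpha^*)}$ is admissible because $2\beta+\alpha^*>2+2d^*$, and it gives
\begin{equation}\label{eq:rate}
\hat d_n-d^*=O_P\big(n^{-\beta/(2\beta+\alpha^*)}\big).
\end{equation}

\begin{Rem}\label{rem:pilot}
One does not need to know $\alpha^*$ to reach \eqref{eq:rate}. The choice $m=\lfloor n^{1/3}\rfloor$ is always admissible, and it gives a pilot estimator with $\hat\alpha-\alpha^*=o_P(1/\ln n)$. Then, with probability tending to one, $\hat m=2^{\lfloor\log_2n/(2\beta+\hat\alpha)\rfloor}$ is one of three deterministic values of the right order. So \eqref{eq:rate} holds with $m=\hat m$.
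\end{Rem}

\section{Examples of discrete time trawl processes}\label{sec:ex}

\subsection{Random line seed}

If $\gamma(u)=u\epsilon$ with $\epsilon$ centered, then $X$ is linear and $\cE$ is a constant multiple of $\epsilon^2$. The criterion of Theorem~\ref{th:par} becomes $\E\epsilon^4<\infty$, which is the hypothesis of \cite{GS}. Necessity refers to the whole vector $\hat\theta_n$, scale included.

\subsection{L\'evy, mixed Poisson and binomial seeds}

We consider the three families of \cite{DJLS,DRR}:
\begin{itemize}
\item L\'evy processes with finite positive variance;
\item mixed Poisson processes $\gamma(u)=N(\zeta u)$, where $N$ is a unit rate Poisson process and $\zeta>0$ is independent of $N$ with $\E\zeta^2<\infty$;
\item binomial processes $\gamma(u)=\sum_{l=1}^{l_0}\1\{U_l\le u\}$, with $U_l$ i.i.d.\ uniform on $[0,1]$.
\end{itemize}
For the trawl sequence we assume that
\begin{equation}\label{eq:hall}
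0\le a_j=c\,j^{-\alpha^*}(1+O(j^{-\beta})),\qquad c>0,\quad 1<\alpha^*<2,\quad 2-\alpha^*<\beta\le1,
\end{equation}
and, if $\beta<1$, that it is non-increasing. The case $\beta=1$ is the assumption of \cite[Proposition~2]{DRR}.

\begin{prop}\label{prop:ex}
For these seeds and sequences \ref{A1} holds, and $f$ has the form \eqref{eq:model} with $h^*$ satisfying \ref{A5}. If $f$ does not vanish, then \ref{A2} holds and
\[
\E\gamma(1)^4<\infty\iff\E\,\cE^2<\infty\iff\text{\ref{A4}}.
\]
For a Brownian seed, \ref{A4} then holds with $\nu=0$.
\end{prop}

\begin{cor}
Consider one of these processes, with $f>0$. In any model satisfying \ref{A3}, $\hat\theta_n$ is $\sqrt n$-consistent if and only if $\E\gamma(1)^4<\infty$, and it is then asymptotically normal. Under the same moment condition, and without \ref{A3}, the minimizer over $K_m$ attains \eqref{eq:rate}. For $\beta=1$ this rate is $n^{-1/(2+\alpha^*)}$. For $\beta=1$ and a Brownian seed, $m\asymp n^{1/3}$ gives the rate $n^{-1/3}$.
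\end{cor}

\subsection{L\'evy seeds with a non-increasing trawl sequence}

Let $\gamma$ be a L\'evy process such that $\gamma(1)$ has a finite fourth cumulant $\kappa_4$. This cumulant is positive unless $\gamma$ is Gaussian. Let $(a_j)$ be non-increasing and satisfy \eqref{eq:hall}, and put $D_L(\la)=\sum_{t=1}^L\rme^{-\rmi t\la}$. The matrix $\Delta$ of Theorem~\ref{th:par} is then explicit:
\begin{equation}\label{eq:Delta}
\Delta=\kappa_4\sum_{L\ge1}(a_{L-1}-a_L)\,\tau_L\tau_L^\top,\qquad\tau_L=\int\varphi\,\frac{|D_L|^2}f .
\end{equation}
The next result shows that the stochastic term in Theorem~\ref{th:sieve} has the exact order.

\begin{theo}\label{th:clt}
In this setting, suppose that $\kappa_4>0$, that $f>0$ and that $\liminf_j j^{\alpha^*+1}(a_{j-1}-a_j)>0$. Let $m^{2+2d^*}=o(n)$ and $n=o(m^{2\beta+\alpha^*})$, and let $\hat d_n$ be obtained by minimizing over $K_m$. Then
\[
\sigma_n^{-1}(\hat d_n-d^*)\Longrightarrow N(0,1),
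\]
where the deterministic sequence $\sigma_n$, defined in \eqref{eq:sigma}, satisfies $\sigma_n^2\asymp m^{\alpha^*}/n$.
\end{theo}

For example, with $a_j=c(j+1)^{-\alpha^*}$ the choice $m=\lfloor n^{1/3}\rfloor$ meets these conditions for all $\alpha^*\in(1,2)$.

\begin{Rem}\label{rem:lower}
For the Poisson seed, no estimator improves on the exponent in \eqref{eq:rate} uniformly over \eqref{eq:hall}. This follows from the two point construction of Hall and Welsh \cite{HW}. Take $m=\lceil n^{1/(2\beta+\alpha^*)}\rceil$, $\eta=\epsilon m^{-\beta}$, and
\[
a_j=c(j+1)^{-\alpha^*},\qquad a_j'=a_j\min\{1,(m/(j+1))^\eta\}.
\]
Since $\eta\ln(m/x)\le\epsilon x^{-\beta}/\beta$, both sequences satisfy \eqref{eq:hall} with bounded constants. Their exponents are $\alpha^*$ and $\alpha^*+\eta$. The sample is a fixed function of the independent Poisson variables $\gamma_i(a_{L-1})-\gamma_i(a_L)$, for $L\ge1$ and $2-L\le i\le n$. Their means $p_L$ and $p_L'$ under the two sequences agree for $L<m$. For $L\geq m$ we have $|p_L'/p_L-1|\le\eta(1+\ln((L+1)/m))$. The Kullback--Leibler divergence is therefore at most
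\[
\sum_{L\ge m}(n+L)(p_L'-p_L)^2/p_L\le C\eta^2nm^{-\alpha^*}\le C\epsilon^2,
\]
and for small $\epsilon$ the two models cannot be told apart with small error probability.
\end{Rem}

\subsection{A seed for which the parametric rate fails}

The criterion $\E\,\cE^2<\infty$ is not implied by moment conditions on $X$. Let $r^{(d)}(k)=c_k(f_d)$ and $a_j=r^{(d^*)}(j)-r^{(d^*)}(j+1)$. This sequence is strictly decreasing and of order $j^{-\alpha^*}$. Take
\[
\gamma(u)=N(u)+\epsilon(u)N'(u),
\]
where $N,N'$ are unit rate Poisson processes, the $\epsilon(u)$ are i.i.d.\ symmetric signs, and all are independent. Then $X$ has moments of all orders, and $f=f_{d^*}+\sum_j(a_j+a_j^2)$. Averaging over the signs gives $\E[\cE\mid N,N']\ge M\int v$, where $M=\#\{j:N'(a_j)\ge1\}$. As $\P(M>j)=1-\rme^{-a_j}\asymp j^{-\alpha^*}$, we get $\E\,\cE^2=\infty$. So $\hat\theta_n$ is not $\sqrt n$-consistent.

\section{Weighted norms on a graded partition}\label{sec:norms}

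From now on we write $d=d^*$ and $\alpha=\alpha^*$. Constants do not depend on $n$ or $m$. In this section we assume \ref{A2} and \ref{A5}, we take $m$ large, and we fix
\[
\kappa=\min(d,1-2d)/8 .
\]
The aim is to show that the model $\{cf_{d'}+p:p\in\cP_m\}$ is nearly linear around $f$, in a norm that behaves well under products.

Split $(0,\pi]$ into \emph{cells} $Q$. The cells $(j\pi/m,(j+1)\pi/m]$, $1\le j<m$, have level $k_Q=0$. The cell $(2^{-k}\pi/m,2^{1-k}\pi/m]$ has level $k_Q=k$, for $k\ge1$. If $\la_Q$ is the left endpoint of $Q$, then $|Q|=2^{-k_Q}\pi/m\asymp\min(\la_Q,1/m)$. For an even function $t$ that is $C^1$ on each cell, put
\[
|t|_Q=\sup_Q|t|+|Q|\sup_Q|t'|,\qquad
\|t\|_{(a)}^2=\frac1m\sum_Q4^{-ak_Q}|t|_Q^2,\qquad [t]=\|t\|_{(2\kappa)} .
\]
We have $|t_1t_2|_Q\le|t_1|_Q|t_2|_Q$ and $|t|_Q\le\sqrt m\,2^{ak_Q}\|t\|_{(a)}$. Hence
\begin{equation}\label{eq:alg}
\|t_1t_2\|_{(a+b)}\le\sqrt m\,\|t_1\|_{(a)}\|t_2\|_{(b)},\qquad \|t\|_2\le C\|t\|_{(a)}\quad\text{if }a\le1/2 .
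\end{equation}
The Cauchy--Schwarz inequality over the cells also gives
\begin{equation}\label{eq:hardy}
\int|t|\,|\la|^{-b}\le C_b\,m^{b-1/2}[t],\qquad 1/2<b<1-2\kappa .
\end{equation}

Define $h_m\in\cP_m$ by $c_k(h_m)=c_k(h^*)\min\{1,(2-2|k|/m)_+\}$, and let $g_m=c^*(f_d+h_m)$.

\begin{lem}\label{lem:approx}
We have $\|h^*-h_m\|_\infty=O(m^{2d-\beta})$ and $\|f/g_m-1\|_2=O(m^{-\beta-1/2})$, and $(d,h_m)\in K_m$. Uniformly over $(d',h)\in K_m$,
\begin{equation}\label{eq:Km}
f_{d'}+h\asymp f_{d'},\qquad |(\ln(f_{d'}+h))'(\la)|\le C(m+1/|\la|).
\end{equation}
In particular $|g_m|_Q\le C\la_Q^{-2d}$ and $|1/g_m|_Q\le C\la_Q^{2d}$.
\end{lem}

\begin{proof}
Let $s=\beta-2d$. The Fourier coefficients of $u=h^*-h_m$ vanish for $|k|\le m/2$. By \ref{A5} they are $O(|k|^{-1-s})$, and their differences are $O(|k|^{-2-s})$. Thus $\|u\|_\infty=O(m^{-s})$, $\|u\|_2=O(m^{-s-1/2})$ and $\|\omega u\|_2=O(m^{-s-3/2})$. Since $\omega^{2d}\le m^{-2d}(1+m\omega)$, the first assertions follow. For \eqref{eq:Km}, use $f_{d'}\ge1/2$, the constraints defining $K_m$, and Bernstein's inequality $\|h'\|_\infty\le mB$.
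\end{proof}

We use two inequalities of Mastroianni and Totik \cite{MT}. Let $w$ be a doubling weight and $w_m(\la)=m\int_{\la-1/m}^{\la+1/m}w(x)\,\rmd x$. Then, uniformly over real trigonometric polynomials $q$ of degree at most $m$,
\[
\int q^2w\asymp\int q^2w_m,\qquad \int q'^2w\le Cm^2\int q^2w .
\]

\begin{lem}\label{lem:poly}
For $q\in\cP_m$ we have $[q/g_m]\le C\|q/g_m\|_2$ and
\[
|q(\la)|+|q'(\la)|/m\le C\sqrt m\,(|\la|+1/m)^{-2d}\,\|q/g_m\|_2 .
\]
\end{lem}

\begin{proof}
Take $w=\omega^{4d}\asymp g_m^{-2}$, so that $w_m\asymp(|\la|+1/m)^{4d}$. On an interval $A$ of length $\pi/m$ we have
\begin{equation}\label{eq:sob}
\sup_Aq^2\le Cm\int_A(q^2+q'^2/m^2).
\end{equation}
Apply this to $q$ and $q'$ on the intervals $A_j=[j\pi/m,(j+1)\pi/m]$, and use the two quoted inequalities. This yields
\[
\frac1m\sum_{j=0}^{m-1}\Big(\frac{j+1}m\Big)^{4d}\sup_{A_j}(q^2+q'^2/m^2)\le C\|q/g_m\|_2^2 .
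\]
Both claims follow, since the cells of positive level lie in $A_0$ and $\sum_k4^{-2\kappa k}<\infty$.
\end{proof}

Let $\chi_m\in\cP_m$ be the Jackson kernel. It is non-negative, has integral one, and satisfies $|\chi_m^{(j)}(\la)|\le Cm^{1+j}(1+m|\la|)^{-4}$ for $j=0,1$. For $z=(z_1,z_2)\in\R^2$ set
\[
\Psi_z=c^*f_d\,\big(\rme^{z_1}(m\omega)^{z_2}-1\big),\qquad\Phi_z=\Psi_z-\chi_m*\Psi_z .
\]
A function $g=c(f_{d'}+h)$ with $h\in\cP_m$ and $d'<1/2$ can be written as $g=g_m+\Phi_z+q$ with $q\in\cP_m$, where
\begin{equation}\label{eq:coord}
z_2=2(d-d'),\qquad z_1=\ln(c/c^*)-z_2\ln m,\qquad ch=c^*h_m+q-\chi_m*\Psi_z .
\end{equation}
Subtracting $\chi_m*\Psi_z$ confines the non-linear part of the model to frequencies of order $1/m$.

\begin{lem}\label{lem:loc}
Let $|z|\le\kappa/2$, and let $F$ be a partial derivative of $z\mapsto\Psi_z$ of order one or two. Then
\[
\|\chi_m*F\|_\infty+\|(\chi_m*F)'\|_\infty/m\le Cm^{2d},\qquad[(F-\chi_m*F)/g_m]\le Cm^{-1/2}.
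\]
\end{lem}

\begin{proof}
For $0\le j\le3$ we have $|F^{(j)}(\la)|\le C|\la|^{-2d-j}\{(m|\la|)^\kappa+(m|\la|)^{-\kappa}\}$. Since $0<2d\pm\kappa<1$, the first bound follows. It shows that $|(F-\chi_m*F)/g_m|_Q\le C2^{\kappa k_Q}$ on cells of positive level.

Let now $\la\ge\pi/m$. With a smooth cutoff, write $F=F_1+F_2$, where $F_1$ is supported in $[-\la/2,\la/2]$ and
\[
\|F_1\|_1\le C\la^{1-2d}(m\la)^\kappa,\qquad\|F_2^{(j)}\|_\infty\le C\la^{-2d-j}(m\la)^\kappa\quad(j\le3).
\]
We use the decay of $\chi_m^{(j)}$ for $F_1$, and a second order Taylor expansion for $F_2$. For $j=0,1$,
\[
|(F-\chi_m*F)^{(j)}(\la)|\le Cm^{1+j}(m\la)^{-4}\|F_1\|_1+Cm^{-2}\|F_2^{(j+2)}\|_\infty\le Cm^j\la^{-2d}(m\la)^{\kappa-2}.
\]
So $|(F-\chi_m*F)/g_m|_Q\le C(m\la_Q)^{\kappa-2}$ on cells of level zero. Summing over all cells gives the second bound.
\end{proof}

To $g=g_m+\Phi_z+q$ we attach its relative error and the linear part of that error,
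\[
\delta=g/g_m-1,\qquad e=e(z,q)=(z\cdot\nabla\Phi_0+q)/g_m .
\]
Let $V\subset L^2$ be the linear space of all $e(z,q)$ with $z\in\R^2$ and $q\in\cP_m$. We call $g>0$ \emph{regular} if
\begin{equation}\label{eq:reg}
|g/g_m|_Q+|g_m/g|_Q\le C_0\,2^{\kappa k_Q}\qquad\text{for all }Q,
\end{equation}
where $C_0$ is a sufficiently large fixed constant.

\begin{lem}\label{lem:geom}
\begin{enumerate}[label=(\roman*)]
\item For $e=e(z,q)\in V$ we have $m^{-1/2}|z|+\|q/g_m\|_2+[e]\le C\|e\|_2$.
\item If $|z|\le\kappa/2$, then $[\delta-e]\le C|z|\,\|e\|_2$.
\item If $\epsilon_0$ is small enough, then every $(z,q)$ in $\cN=\{(z,q):\sqrt m\,\|e(z,q)\|_2\le\epsilon_0\}$ defines a regular function $g$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Lemma~\ref{lem:loc}, $\|q/g_m\|_2\le\|e\|_2+C|z|m^{-1/2}$. We have
\[
g_me=c^*f_d\,(z_1+z_2\ln(m\omega))+q-\chi_m*(z\cdot\nabla\Psi_0).
\]
Let $\epsilon\in(0,1/2)$. Lemmas~\ref{lem:poly} and~\ref{lem:loc} show that, for $0<\la\le\epsilon/m$,
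\[
|z_1+z_2\ln(m\la)|\le C|e(\la)|+C\epsilon^{2d}(|z|+\sqrt m\,\|e\|_2).
\]
The mean square of the left side over $(0,\epsilon/m)$ is $(z_1+z_2\ln\epsilon-z_2)^2+z_2^2\ge|z|^2/(C\ln^2\epsilon)$. The mean square of $e$ is at most $C(m/\epsilon)\|e\|_2^2$. Fixing $\epsilon$ small gives $|z|\le C\sqrt m\,\|e\|_2$. The other two bounds now follow from Lemmas~\ref{lem:poly} and~\ref{lem:loc}.

(ii) Taylor's formula and Lemma~\ref{lem:loc} give $[\delta-e]\le C|z|^2m^{-1/2}$. Apply (i).

(iii) Here $|z|\le C\epsilon_0$. On cells of level zero, $|\delta|_Q\le\sqrt m\,[\delta]\le C\epsilon_0\le1/2$, which gives \eqref{eq:reg}. On $(0,\pi/m]$ write $g=c^*\rme^{z_1}(m\omega)^{z_2}f_d+p$, with $p=c^*h_m+q-\chi_m*\Psi_z$. The first term is at least $m^{2d}/C$ there, while $|p|+|p'|/m\le C(1+\epsilon_0m^{2d})$. So $g/g_m\asymp(m\omega)^{z_2}$ and $|g'/g|\le C/\la$, and \eqref{eq:reg} holds on the remaining cells.
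\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{On trawl processes}

Let $F_n=|D_n|^2/n\le C\min(n,n^{-1}\la^{-2})$ be the Fej\'er kernel, and let $\Gamma_n=\sum_i\Gamma_{n,i}$, so that $\E|\Gamma_n|^2=nF_n*f$. We decompose
\begin{equation}\label{eq:dec}
\frac{I_n}f-1=U_n+Y_n+R_n,\qquad
U_n=\frac1{nf}\sum_{i\ne i'}\Gamma_{n,i}\overline{\Gamma_{n,i'}},\qquad
Y_n=\frac1{nf}\sum_i\big(|\Gamma_{n,i}|^2-\E|\Gamma_{n,i}|^2\big).
\end{equation}
The remainder is $R_n=(I_n-|\Gamma_n|^2/n)/f+(F_n*f-f)/f$.

We use the theorem of Hunt, Muckenhoupt and Wheeden \cite{HMW} in the following form. If $w$ is an $A_2$ weight on the circle, then the operators that keep the Fourier coefficients in an interval of $\Z$ and erase the others are uniformly bounded on $L^2(w)$. Both $1/f\asymp|\la|^{2d}$ and $v$ are $A_2$ weights, since $0<2d<1$. In particular
\begin{equation}\label{eq:HMW}
\|x\1_A\|_v\le C\|x\|_v\qquad\text{for every interval }A\subset\Z .
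\end{equation}

\begin{lem}\label{lem:fejer}
We have $F_n*f_d\le Cn^{2d}$ and $|F_n*f_d-f_d|\le Cf_d\min(1,(n|\la|)^{-1})$. Hence $F_n*f\le Cf$. Moreover $F_n*v(\la)\le Cv(|\la|\vee n^{-1})$.
\end{lem}

\begin{proof}
The first bound follows from the majorant of $F_n$, and it implies the second for $n|\la|\le1$. For $n|\la|>1$, split $\int F_n(x)\{f_d(\la-x)-f_d(\la)\}\,\rmd x$ at $|x|=|\la|/2$. On the inner part use symmetry and $|f_d''|\le C|\la|^{-2d-2}$. On the outer part use $F_n(x)\le C/(nx^2)$. Each part is $O(|\la|^{-2d-1}/n)$. Finally, $v(\la-x)\le Cv(|\la|\vee n^{-1})(1+n|x|)^{2d}$, and $\int F_n(x)(1+n|x|)^{2d}\rmd x\le C$.
\end{proof}

\begin{lem}\label{lem:U}
For every even real $\psi\in L^2$, we have $\E\ip\psi{U_n}^2\le C\|\psi\|_2^2/n$.
\end{lem}

\begin{proof}
Let $T(w)$ denote the $n\times n$ Toeplitz matrix with symbol $w$, and take $w=\psi/f$. The vectors $x_i=(\xi_i(t-i))_{1\le t\le n}$ are independent and centered, and their covariance matrices $\Sigma_i$ sum to $T(f)$. Since $n\ip\psi{U_n}=\sum_{i\ne i'}x_i^\top T(w)x_{i'}$, its second moment is
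\[
2\sum_{i\ne i'}\tr\big(T(w)\Sigma_iT(w)\Sigma_{i'}\big)\le2\tr\big((T(w)T(f))^2\big)=2\iint w(\la)w(\mu)|k(\la,\mu)|^2,
\]
where $k(\la,\mu)=\E\,\Gamma_n(\la)\overline{\Gamma_n(\mu)}$. The function $k(\la,\cdot)$ is the part of the Fourier series of $f\,D_n(\la-\cdot)$ with indices $1,\dots,n$. So \cite{HMW} and Lemma~\ref{lem:fejer} give
\[
\int\frac{|k(\la,\cdot)|^2}f\le C\int f\,|D_n(\la-\cdot)|^2\le Cnf(\la).
\]
We conclude with $2|w(\la)w(\mu)|\le(\psi(\la)^2+\psi(\mu)^2)/(f(\la)f(\mu))$.
\end{proof}

\begin{lem}\label{lem:R}
We have $\E I_n\le Cf$ and $\|R_n\|_2=O_P(n^{-1/2})$. For each $\psi\in L^2$, $\ip\psi{R_n}=o_P(n^{-1/2})$.
\end{lem}

\begin{proof}
Let $\mu_n=\bar X_n-\E X_0$. Then $\E\mu_n^2=F_n*f(0)/n\le Cn^{2d-1}$ and $I_n=|\Gamma_n-\mu_nD_n|^2/n$. This gives $\E I_n\le Cf$. It also gives
\[
\frac{\big|I_n-|\Gamma_n|^2/n\big|}f\le O_P(1)\,\min\big(1,(n|\la|)^{d-1}\big)\Big(1+\frac{|\Gamma_n|}{\sqrt{nf}}\Big),
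\]
where the factor $O_P(1)$ does not depend on $\la$. As $\E|\Gamma_n|^2\le Cnf$, the right side is $O_P(n^{-1/2})$ in $L^2$ and $O_P(n^{d-1})$ in $L^1$. By Lemma~\ref{lem:fejer}, $(F_n*f_d-f_d)/f$ is $O(n^{-1/2})$ in $L^2$ and $O(n^{-1}\ln n)$ in $L^1$. By \ref{A2},
\[
\|F_n*h^*-h^*\|_2^2=\sum_k\min(1,|k|/n)^2c_k(h^*)^2=o(1/n).
\]
Hence $\|R_n\|_2=O_P(n^{-1/2})$ and $\|R_n\|_1=o_P(n^{-1/2})$. For the last claim, split $\psi$ into a bounded function and a function with small $L^2$ norm.
\end{proof}

Now fix $\psi$ as in Theorem~\ref{th:qf}, and put $Z_\psi(x)=\int\psi|\hat x|^2/f$. Then
\begin{equation}\label{eq:lip}
|Z_\psi(x)-Z_\psi(y)|\le C\|x-y\|_v(\|x\|_v+\|y\|_v),
\end{equation}
and
\begin{equation}\label{eq:diag}
n\ip\psi{Y_n}=\sum_{i\le n}(T_{n,i}-\E T_{n,i}),\qquad T_{n,i}=Z_\psi(\xi_i\1_{[1-i,n-i]}).
\end{equation}
The terms of this sum are independent. The next lemma controls those that come from the remote past.

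\begin{lem}\label{lem:window}
Let $M\ge0$, $\eta=\xi\1_{[M,\infty)}$, $p\in(1,2]$ and $n\ge2$. For $k$ in any subset of $\Z$, let $T_k$ be independent variables, with $T_k$ distributed as $Z_\psi(\eta\1_{[k,k+n)})$. Then
\[
\E\Big|\sum_k(T_k-\E T_k)\Big|\le C\big(n\,\E\|\eta\|_v^{2p}\big)^{1/p}+C_M\ln n,
\]
where $C$ does not depend on $M$.
\end{lem}

\begin{proof}
Expanding in Fourier coefficients gives, for $x\in\ell^2$,
\begin{equation}\label{eq:slide}
\sum_{k\in\Z}\|x\1_{[k,k+n)}\|_v^2=n\int(F_n*v)\,|\hat x|^2 .
\end{equation}
Write $\eta=\eta^-+\eta^+$, where $\hat\eta^-=\hat\eta\,\1\{|\la|\le1/n\}$. Then $|Z_\psi(\eta\1_{[k,k+n)})|\le A_k^-+A_k^+$, with $A_k^\pm=C\|\eta^\pm\1_{[k,k+n)}\|_v^2$. Since $\E|\hat\eta|^2\le2f+C_M$, Lemma~\ref{lem:fejer} and \eqref{eq:slide} give
\[
\sum_k\E A_k^-\le C_M\,n\,v(1/n)\,n^{2d-1}\le C_M\ln n .
\]
They also give $\sum_kA_k^+\le Cn\|\eta\|_v^2$, while $\sup_kA_k^+\le C\|\eta\|_v^2$ by \eqref{eq:HMW}. So $\sum_k\E(A_k^+)^p\le Cn\E\|\eta\|_v^{2p}$.

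Realize $(T_k,A_k^-,A_k^+)$ on independent copies of $\xi$, and truncate $T_k$ at $\pm A_k^+$. The von Bahr--Esseen inequality bounds the centered sum of the truncated variables. The remainders are bounded by $A_k^-$, and the triangle inequality handles them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:qf}]
By Lemmas~\ref{lem:U} and~\ref{lem:R}, $S_n(\psi)=\ip\psi{Y_n}+O_P(n^{-1/2})$. So (iii) follows from Lemma~\ref{lem:window} with $M=0$.

\medskip\noindent\textbf{Proof of (ii).} The sum \eqref{eq:diag}, divided by $\sqrt n$, is tight. So there is $t>0$ such that the characteristic functions $\phi_{n,i}$ of the $T_{n,i}$ satisfy $\prod_i|\phi_{n,i}(t/\sqrt n)|^2\ge1/2$ for all $n$. Hence $\sum_i(1-|\phi_{n,i}(t/\sqrt n)|^2)\le\ln2$. Choose the smallest term among $1\le i\le n/2$. We obtain integers $k_n\ge n/2$ with
\[
n\,\E\Big[1-\cos\Big(\frac t{\sqrt n}\big\{Z_\psi(\xi\1_{[0,k_n]})-Z_\psi(\xi'\1_{[0,k_n]})\big\}\Big)\Big]\le C,
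\]
where $\xi'$ is an independent copy of $\xi$. Almost surely $Z_\psi(\xi\1_{[0,k]})\to Z_\psi(\xi)$ as $k\to\infty$. Fatou's lemma gives $\E(Z_\psi(\xi)-Z_\psi(\xi'))^2<\infty$. Since $Z_\psi(\xi)\asymp\cE$, we get $\E\,\cE^2<\infty$.

\medskip\noindent\textbf{Proof of (i), diagonal terms.} By \eqref{eq:HMW} and dominated convergence, $\E\|\xi\1_{[M,\infty)}\|_v^4\to0$ as $M\to\infty$. By \eqref{eq:lip}, $Z_\psi(\xi\1_{[0,k]})\to Z_\psi(\xi)$ in $L^2(\P)$. So, in the terms of \eqref{eq:diag} with $1\le i\le n$, we may replace $T_{n,i}$ by $Z_i=Z_\psi(\xi_i)$ at a total cost $o_P(\sqrt n)$. The terms with $1-M<i\le0$ contribute $O_P(1)$. Lemma~\ref{lem:window} with $p=2$ applies to the terms with $i\le1-M$. Letting $n\to\infty$ and then $M\to\infty$, we get
\[
\sqrt n\,\ip\psi{Y_n}=n^{-1/2}\sum_{i=1}^n(Z_i-\E Z_i)+o_P(1).
\]

\noindent\textbf{Proof of (i), off-diagonal terms.} For even real $\phi\in L^2$, Parseval's identity gives
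\[
\tau^2(\phi):=2\sum_{k\ne0}\E\Big(\int\phi\,\frac{\Gamma\overline{\Gamma'}}f\,\rme^{-\rmi k\la}\Big)^2=2\|\phi\|_2^2-2\E Z'(\phi)^2 .
\]
Thus $\tau$ is a continuous seminorm on $L^2$. It remains to show that $\sqrt n\ip\phi{U_n}$ and $n^{-1/2}\sum_{i=1}^n(Z_i-\E Z_i)$ converge jointly to independent normal variables with variances $\tau^2(\phi)$ and $\var Z_1$. By Lemma~\ref{lem:U} it suffices to treat a dense set of $\phi$. We take $\phi=f\omega^2p$, where $p$ is an even trigonometric polynomial.

Let $\zeta(j)=\xi(j)-\xi(j-1)$. The function $g=\E|\hat\zeta|^2=\omega^2f$ is bounded. For two centered square integrable sequences $\zeta^1,\zeta^2$ built from the same seed, set
\[
\mathcal B_n(\zeta^1,\zeta^2)=\sum_lc_l(p)\sum_{t=1}^n\sum_{i\ne i'}\zeta^1_i(t-i)\,\zeta^2_{i'}(t+l-i').
\]
Summation by parts gives $n\ip\phi{U_n}=\mathcal B_n(\zeta,\zeta)+O_P(1)$, because there are boundedly many boundary terms and each is bounded in $L^2(\P)$. Let $g^j=\E|\hat\zeta^j|^2$. As in the proof of Lemma~\ref{lem:U},
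\[
\E\,\mathcal B_n(\zeta^1,\zeta^2)^2\le C_p\tr\big(T(g^1)T(g^2)\big)\le C_p\,n\min\big(\|g^1\|_\infty\|g^2\|_1,\ \|g^1\|_1\|g^2\|_\infty\big).
\]
Put $\zeta^M(j)=(1-|j|/M)_+\zeta(j)$. By Jensen's inequality, $g^M=\E|\hat\zeta^M|^2\le F_M*g\le\|g\|_\infty$. Also $\E\|\zeta-\zeta^M\|_{\ell^2}^2\to0$. Hence $n^{-1/2}\{\mathcal B_n(\zeta,\zeta)-\mathcal B_n(\zeta^M,\zeta^M)\}\to0$ in $L^2(\P)$ as $M\to\infty$, uniformly in $n$.

Since $\zeta^M$ has bounded support, $\mathcal B_n(\zeta^M,\zeta^M)=\sum_{i=1}^nH_i+O_P(1)$, where
\[
H_i=2\sum_{k\ge1}\int p\,\hat\zeta_i^M\,\overline{\hat\zeta_{i-k}^M}\,\rme^{-\rmi k\la}
\]
is a finite sum. The pairs $(H_i,Z_i-\E Z_i)$ are stationary, ergodic, square integrable martingale differences, and $\E H_iZ_i=0$. The martingale central limit theorem gives independent normal limits. Finally, Parseval's identity gives
\[
\E H_1^2=2\int p^2(g^M)^2-2\E\Big(\int p\,\hat\zeta_1^M\overline{\hat\zeta_0^M}\Big)^2 .
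\]
This tends to $\tau^2(\phi)$, because $g^M\to g$ boundedly and in $L^1$, and $\E\|\zeta-\zeta^M\|_{\ell^2}^2\to0$.
\end{proof}

\subsection{Asymptotic normality of parametric Whittle estimation}

Let $\ell_n(g)=\int(\ln g+I_n/g)$. The minimum of $\ell_n(c(f_{d'}+h))$ over $c$ is $\Lambda_n(d',h)+1$, attained at $c=\int I_n/(f_{d'}+h)$. So, for any parameter set, $\hat f_n$ minimizes $\ell_n$ over the corresponding spectral densities.

\begin{proof}[Proof of Theorem~\ref{th:par}]
By the consistency theorem of \cite{DRR} recalled in Section~\ref{sec:intro}, $\hat\theta_n\to\theta^*$ almost surely. The components of $\varphi$ are as follows. We have $\varphi_c=1/c^*$ and $\varphi_d=-2\ln\omega+O(1)$. The components $\varphi_{\vartheta_j}$ are bounded, linearly independent, and tend to zero at the origin. Hence $J$ is invertible, and all components satisfy the hypothesis of Theorem~\ref{th:qf}.

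Since $d^*>0$, the map $\theta\mapsto\nabla^2(1/f_\theta)$ is continuous with values in $\cont$ near $\theta^*$. By the ergodic theorem and polynomial approximation, almost surely $\int I_nw\to\int fw$ for all $w\in\cont$. So the Hessian of $\theta\mapsto\ell_n(f_\theta)$ tends to $J$, uniformly on the segment from $\theta^*$ to $\hat\theta_n$. The gradient is $-S_n(\varphi)$ at $\theta^*$, and it vanishes at $\hat\theta_n$ for large $n$. Therefore
\[
(J+o(1))(\hat\theta_n-\theta^*)=S_n(\varphi)\qquad\text{almost surely.}
\]
The limit law and the rate $n^{1/p-1}$ follow from Theorem~\ref{th:qf}(i) and (iii). Conversely, if $\sqrt n(\hat\theta_n-\theta^*)$ is tight, so is $\sqrt n\,S_n(\varphi_d+M\varphi_c)$. For $M$ large, $\varphi_d+M\varphi_c\asymp\ln(2\pi/|\la|)$, and Theorem~\ref{th:qf}(ii) applies.
\end{proof}

\subsection{Rates with a growing number of parameters}

Let $r_n=(m/n)^{1/2}+m^{-\beta-1/2}$. Under the assumptions of Theorem~\ref{th:sieve}, $\sqrt m\,r_n\to0$. Write
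\[
W=\frac{I_n}{g_m}-1=\bar U+\bar Y+\bar R,\qquad\bar U=\frac f{g_m}U_n,\quad\bar Y=\frac f{g_m}Y_n,\quad\bar R=\frac f{g_m}R_n+\frac f{g_m}-1 .
\]
Lemma~\ref{lem:U} also holds for $\bar U$. Lemmas~\ref{lem:approx} and~\ref{lem:R} give
\begin{equation}\label{eq:Rbar}
\|\bar R\|_2=O_P(n^{-1/2}+m^{-\beta-1/2}).
\end{equation}
For a function $w$ put $\Xi(w)=\sup\{|\ip tw|:\|t\|_{(6\kappa)}\le1\}$.

\begin{lem}\label{lem:noise}
We have $\Xi(\bar Y)=O_P((m^{\alpha-1}/n)^{1/2})$, and $\Xi(\bar Y)=O_P(n^{-1/2})$ if \ref{A4} holds with $\nu=0$. Moreover $\Xi_n:=\Xi(W)=O_P(r_n)$.
\end{lem}

\begin{proof}
Suppose that $|\int_Qtw|\le M_Q|t|_Q$ for all $Q$ and $t$. Then $\Xi(w)^2\le Cm\sum_Q4^{6\kappa k_Q}M_Q^2$.

For $\bar Y$ take $M_Q=\int_Q|\bar Y|$. By \ref{A4}, $\E\bar Y(\la)^2\le C|\la|^{-\nu}/n$, so $\E M_Q^2\le C|Q|^2\la_Q^{-\nu}/n$. The cells of level zero contribute $O(m^{\alpha-1}/n)$ if $\nu=\alpha$, and $O(1/n)$ if $\nu=0$. The other cells contribute $O(m^{\nu-1}/n)$, because $12\kappa<2-\alpha$.

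For $\bar U$, let $G_Q(x)=\int_{[\la_Q,x]}\bar U$. Integrating by parts, we may take
\[
M_Q=|G_Q(\la_Q+|Q|)|+|Q|^{-1}\int_Q|G_Q(x)|\,\rmd x .
\]
Lemma~\ref{lem:U} gives $\E M_Q^2\le C|Q|/n$. Since $12\kappa<1$, we get $\E\,\Xi(\bar U)^2\le Cm/n$. Finally $\Xi(\bar R)\le C\|\bar R\|_2$ by \eqref{eq:alg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sieve}]
We use the identity
\begin{equation}\label{eq:basic}
\ell_n(g)-\ell_n(g_m)=\mathcal D(g)+\ip{g_m/g-1}W,\qquad\mathcal D(g)=\int\Big(\frac{g_m}g-1-\ln\frac{g_m}g\Big).
\end{equation}
Note that $\ell_n(\hat f_n)\le\ell_n(g_m)$. Let $\hat z$ be the coordinate of $\hat f_n$ given by \eqref{eq:coord}.

\medskip\noindent\textbf{Step 1: a preliminary rate.}
Let $w=1/(f_{d'}+h)$ with $(d',h)\in K_m$. By \eqref{eq:Km}, $|w|_Q\le C$. Hence $t=g_mw\,\1\{|\la|>\pi/m\}$ satisfies
\[
\|t\|_{(6\kappa)}^2\le\frac Cm\sum_{j=1}^m(m/j)^{4d}\le Cm^{2d}.
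\]
Using $\E I_n\le Cf$ and $m^{2+2d}=o(n)$, we get, uniformly over $K_m$,
\[
\Big|\int(I_n-g_m)w\Big|\le B\int_{|\la|\le\pi/m}(I_n+g_m)+Cm^d\,\Xi_n=O_P(m^{-\sigma}),\qquad\sigma=\min(1-2d,1/2).
\]
Since $\int g_mw$ stays between two positive constants, $\hat c_n$ and $1/\hat c_n$ are $O_P(1)$. Then \eqref{eq:basic} gives $\mathcal D(\hat f_n)=O_P(m^{-\sigma})$.

For $j=1,2$, the interval $[m^{-j\sigma/4},2m^{-j\sigma/4}]$ therefore contains a point $x_j$ at which $\hat f_n/g_m=1+O_P(m^{-\sigma/4})$. Now $\hat f_n=\hat c_nf_{\hat d_n}+O_P(1)$ and $g_m=c^*f_d+O(1)$ uniformly, while $f_d(x_j)\ge m^{\sigma d/2}/C$. Hence
\[
\hat z_1+\hat z_2\ln(m\omega(x_j))=\ln\frac{\hat c_nf_{\hat d_n}(x_j)}{c^*f_d(x_j)}=O_P(m^{-\sigma d/2}),\qquad j=1,2 .
\]
As $\ln(m\omega(x_j))=(1-j\sigma/4)\ln m+O(1)$, this gives $|\hat z_1|+|\hat z_2|\ln m=o_P(1)$. By \eqref{eq:Km}, $\hat f_n$ is regular with probability tending to one.

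\medskip\noindent\textbf{Step 2: the rate in $L^2$.}
Let $g$ be regular, with $|z|$ smaller than a small constant and $\ell_n(g)\le\ell_n(g_m)$. We claim that
\begin{equation}\label{eq:L2}
\|e\|_2\le C\,\Xi_n .
\end{equation}
Lemma~\ref{lem:geom} gives $[\delta]\le C\|e\|_2$ and $\|\delta\|_2\ge\|e\|_2/2$. Since $g_m/g-1=-\delta g_m/g$, \eqref{eq:reg} and \eqref{eq:basic} yield $\mathcal D(g)\le C\,\Xi_n\|e\|_2$.

For a lower bound on $\mathcal D(g)$, note that the cells of level larger than $k_1$ contribute at most $C2^{-k_1/2}[\delta]^2$ to $\|\delta\|_2^2$. Fix $k_1$ so that this is at most $\|\delta\|_2^2/2$. On the other cells $g/g_m$ is bounded above and below, so the integrand of $\mathcal D(g)$ is at least $\delta^2/C$. Thus $\mathcal D(g)\ge\|e\|_2^2/C$, which proves \eqref{eq:L2}.

Take $\epsilon_0$ small in Lemma~\ref{lem:geom}(iii), and recall that $\sqrt m\,\Xi_n=o_P(1)$. With probability tending to one, two facts hold. First, $\hat f_n$ lies in $\cN$. Second, every minimizer $\tilde g$ of $\ell_n$ over the compact set $\cN$ satisfies \eqref{eq:L2}, and so lies in the interior of $\cN$. We mark the quantities attached to $\tilde g$ with a tilde. The bounds below are uniform over all such minimizers.

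\medskip\noindent\textbf{Step 3: linearization.}
Let $\dot e=e(\dot z,\dot q)\in V$. Put $\dot\delta=(\dot z\cdot\nabla\Phi_{\tilde z}+\dot q)/g_m$ and $\varrho=g_m/\tilde g$. The derivative of $\ell_n$ at $\tilde g$ in the direction $(\dot z,\dot q)$ vanishes, which reads
\[
\ip{W-\tilde\delta}{\dot\delta\varrho^2}=0 .
\]
We have $\dot\delta\varrho^2-\dot e=(\dot\delta-\dot e)\varrho^2-\dot e\,\tilde\delta\,\varrho(1+\varrho)$. Lemma~\ref{lem:loc} gives $[\dot\delta-\dot e]\le C|\tilde z||\dot z|m^{-1/2}$. So Lemma~\ref{lem:geom}, \eqref{eq:alg} and \eqref{eq:reg} yield
\[
\|\dot\delta\varrho^2-\dot e\|_{(6\kappa)}\le C\sqrt m\,\|\tilde e\|_2\|\dot e\|_2,\qquad\|\tilde\delta-\tilde e\|_2\le C\sqrt m\,\|\tilde e\|_2^2 .
\]
Together with \eqref{eq:L2}, this gives
\[
|\ip{W-\tilde e}{\dot e}|\le|\ip{W-\tilde\delta}{\dot e-\dot\delta\varrho^2}|+|\ip{\tilde\delta-\tilde e}{\dot e}|\le C\sqrt m\,\Xi_n^2\,\|\dot e\|_2 .
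\]
If $\Pi$ denotes the orthogonal projection of $L^2$ onto $V$, we conclude that
\begin{equation}\label{eq:lin}
\|\tilde e-\Pi W\|_2=O_P(\sqrt m\,r_n^2).
\end{equation}

\noindent\textbf{Step 4: the components.}
By Lemma~\ref{lem:geom}(i), $\|\Pi\bar Y\|_2\le C\,\Xi(\bar Y)$. The condition $m^{2+2d}=o(n)$ means exactly that $m^2/n=o((m^\alpha/n)^{1/2})$. So \eqref{eq:Rbar}, \eqref{eq:lin} and Lemma~\ref{lem:noise} give
\[
\|\tilde e-\Pi\bar U\|_2=O_P(\rho_n/\sqrt m).
\]
Regard $z$, $q(\la)$ and $q'(\la)/m$ as linear maps on $V$. By Lemmas~\ref{lem:poly} and~\ref{lem:geom}, the first has norm at most $C\sqrt m$, and the other two have norm at most $C\sqrt m\,(|\la|+1/m)^{-2d}$. By Lemma~\ref{lem:U}, a linear form of norm $A$ evaluated at $\Pi\bar U$ has second moment at most $CA^2/n$. Hence $z(\Pi\bar U)=O_P((m/n)^{1/2})$ and, by \eqref{eq:sob},
\[
\E\|q(\Pi\bar U)\|_\infty^2\le C\frac{m^2}n\int(|\la|+1/m)^{-4d}\le C\frac{m^{2+2d}}n\le Cm^{4d}\rho_n^2 .
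\]
It follows that $\tilde z=O_P(\rho_n)$ and $\|\tilde q\|_\infty=O_P(m^{2d}\rho_n)$. If $\nu=0$, the same computation gives $\tilde z=O_P((m/n)^{1/2}+m^{-\beta}+m^2/n)$. Lemma~\ref{lem:loc} gives $\|\chi_m*\Psi_{\tilde z}\|_\infty\le Cm^{2d}|\tilde z|$. By \eqref{eq:coord} and Lemma~\ref{lem:approx}, the parameters $(\tilde c,\tilde d,\tilde h)$ of $\tilde g$ satisfy the stated bounds. The bound on $\|\tilde g/f-1\|_2$ follows from \eqref{eq:L2} and Lemma~\ref{lem:approx}.

Finally, $m^{2d}\rho_n\to0$. By the choice of $B$, $(\tilde d,\tilde h)\in K_m$ with probability tending to one. On that event $\ell_n(\hat f_n)\le\ell_n(\tilde g)$, so $\hat f_n$ is itself a minimizer over $\cN$. All the bounds above, including \eqref{eq:lin}, therefore hold for $\hat f_n$.
\end{proof}

\subsection{The examples}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
In the binomial case, replace $a_j$ by $a_j\wedge1$, which does not change $X$. Then in all cases
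\[
\cov(\gamma(a_j),\gamma(a_l))=A(a_j\wedge a_l)+A'a_ja_l,\qquad A>0,
\]
and \ref{A1} holds. There is $k_0$ such that $a_{j+k}\le a_j$ for $j,k\ge k_0$. This is clear for a non-increasing sequence. For $\beta=1$ it follows from $a_j/a_{j+k}\ge(1+k/j)(1-C/j)/(1+C/j)$.

\medskip\noindent\textbf{The spectral density.} For large $k$ the autocovariance of $X$ is
\[
r(k)=\sum_j\big(A\1\{a_j>0\}+A'a_j\big)a_{j+k}=A\sum_{j\ge k}a_j+\sum_jb_ja_{j+k},\qquad\sum_j|b_j|<\infty .
\]
Since $a_j-a_{j+1}=O(j^{-\alpha-\beta})$, we get $r(k)-r(k+1)=Ack^{-\alpha}+O(k^{-\alpha-\beta})$. The ARFIMA covariance satisfies $r^{(d)}(k)-r^{(d)}(k+1)=C_dk^{-\alpha}(1+O(1/k))$ with $C_d>0$; see \cite[Section~5.1]{DRR}. With $c^*=Ac/C_d$, the sequence $r-c^*r^{(d)}$ tends to zero and has differences $O(k^{-\alpha-\beta})$. This gives \eqref{eq:model} and \ref{A5}, and the decay required in \ref{A2} with $s=\beta-2d$.

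\medskip\noindent\textbf{Moments.} Let $\tilde\gamma=\gamma-\E\gamma$. Then
\[
\Gamma_{n,i}(\la)=\int_0^\infty G_i(u)\,\rmd\tilde\gamma(u),\qquad G_i(u)=\sum_{t=1}^n\1\{t\ge i,\ a_{t-i}\ge u\}\,\rme^{-\rmi t\la}.
\]
Let $L(u)=1+\max\{j:a_j\ge u\}$, with $L(u)=0$ if this set is empty. The set differs from $\{0,\dots,L(u)-1\}$ by at most $2k_0$ points. So $|G_i(u)|\le C\min(L(u),l)$ with $l=\min(n,\pi/|\la|)$, and $G_i(u)\ne0$ for at most $n+L(u)$ values of $i$. Also $\{u>0:L(u)>x\}$ has measure $O(x^{-\alpha})$. Hence, for $p\ge1$,
\[
\sum_i\int|G_i|^{2p}\rmd u\le C(n+l)\,l^{2p-\alpha}\le Cn|\la|^{\alpha-2p},\qquad\sup_i\int|G_i|^2\rmd u\le C|\la|^{-2d}.
\]
Suppose that every step function $G$ on $(0,\max_ja_j]$ satisfies
\begin{equation}\label{eq:ros}
\E\Big|\int G\,\rmd\tilde\gamma\Big|^{2p}\le A_1\Big(\int|G|^2\rmd u\Big)^p+A_2\int|G|^{2p}\rmd u .
\end{equation}
Then
\begin{equation}\label{eq:mom}
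\sum_i\E|\Gamma_{n,i}(\la)|^{2p}\le Cn\big(A_1|\la|^{-2dp}+A_2|\la|^{\alpha-2p}\big).
\end{equation}
For a L\'evy seed, \eqref{eq:ros} is Rosenthal's inequality. There $A_1=C_p(\var\gamma(1))^p$, and $A_2$ is $C_p$ times the absolute moment of order $2p$ of the L\'evy measure. For a mixed Poisson seed with $\E\zeta^4<\infty$ and $p=2$, condition on $\zeta$ and bound the remaining term $(\zeta-\E\zeta)\int G\,\rmd u$ by the Cauchy--Schwarz inequality. For a binomial seed, $\int G\,\rmd\tilde\gamma$ is the sum of the $l_0$ variables $G(U_l)-\E G(U_l)$, and \eqref{eq:ros} is immediate. Taking $p=2$ shows that $\E\gamma(1)^4<\infty$ implies \ref{A4}. In the Brownian case $A_2=0$, so $\nu=0$ is allowed.

Next, \ref{A4} and Minkowski's inequality give
\[
\frac1n\sum_{k=0}^{n-1}\E\|\xi\1_{[0,k]}\|_v^4\le C\Big(\int vf\,|\la|^{-\alpha/2}\Big)^2<\infty,
\]
so $\E\,\cE^2<\infty$ by Fatou's lemma. Finally $\xi(j)^2\le\cE\int v^{-1}$. Thus $\E\,\cE^2<\infty$ implies $\E\gamma(a_j)^4<\infty$ for all $j$, and for our seeds this gives $\E\gamma(1)^4<\infty$.
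\end{proof}

\begin{proof}[Proof of \eqref{eq:Delta}]
Let $k$ be a real symmetric step kernel and $T=\iint k(u,u')\,\rmd\tilde\gamma(u)\,\rmd\tilde\gamma(u')$. This is a quadratic form in finitely many independent increments, so
\begin{equation}\label{eq:varq}
\var T=2(\var\gamma(1))^2\iint k^2\,\rmd u\,\rmd u'+\kappa_4\int k(u,u)^2\,\rmd u .
\end{equation}
Apply this to $T=Z_\psi(\xi\1_{[0,M)})$, where $\psi$ is a linear combination of the components of $\varphi$. The first term is $2\E Z'(\psi)^2$ computed for the truncated sequence. In the second term, $k(u,u)=\int\psi|D_{L(u)\wedge M}|^2/f$, and $L(u)=L$ exactly when $a_L<u\le a_{L-1}$. By Lemma~\ref{lem:fejer}, $|k(u,u)|\le CL(u)^{\alpha-1}\ln(2L(u))$, which is square integrable in $u$. Let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:clt}]
Let $\psi_m\in V$ represent the linear form $e(z,q)\mapsto-z_2/2$. By Lemma~\ref{lem:geom}, $[\psi_m]\le C\sqrt m$. Define
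\begin{equation}\label{eq:sigma}
w_m=\psi_m/g_m,\qquad T_i=\int w_m|\Gamma_{n,i}|^2,\qquad\sigma_n^2=n^{-2}\sum_i\var T_i .
\end{equation}
By \eqref{eq:lin}, \eqref{eq:Rbar} and Lemma~\ref{lem:U},
\[
\hat d_n-d=\frac1n\sum_i(T_i-\E T_i)+O_P\big((m/n)^{1/2}+m^{-\beta}+m^2/n\big).
\]
The remainder is $o_P((m^\alpha/n)^{1/2})$, and the $T_i$ are independent.

\medskip\noindent\textbf{Upper bound.} Let $p\ge2$ be such that $b=\alpha-\alpha/p<1-2\kappa$. This holds for all $p$ close enough to $2$, and $b>1/2$. If $\E|\gamma(1)|^{2p}<\infty$, then Minkowski's inequality, \eqref{eq:mom} and \eqref{eq:hardy} give
\begin{equation}\label{eq:lyap}
\sum_i\E|T_i|^p\le Cn\Big(\int|\psi_m|\,|\la|^{-b}\Big)^p\le Cn\,m^{\alpha(p-1)} .
\end{equation}
With $p=2$ we get $\sigma_n^2\le Cm^\alpha/n$.

\medskip\noindent\textbf{Lower bound.} Put $t_L=\int w_m|D_L|^2$. By the definition of $\psi_m$, the function $w_m$ is orthogonal to $\cP_m$, and
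\begin{equation}\label{eq:norm}
c^*\int w_m\,f_d\ln(m\omega)=-1/2 .
\end{equation}
In particular $t_L=0$ for $L\le m$. Also $\omega^{2d}|D_L|^2\le CL^{\alpha-3/4}|\la|^{-3/4}$, so \eqref{eq:hardy} gives
\[
\int|w_m|\,|D_L|^2\le Cm^{3/4}L^{\alpha-3/4}.
\]
The function $H=\omega^\alpha\ln(m\omega)$ vanishes at zero. Hence $f_d\ln(m\omega)=H/\omega^2=-\sum_{L\ge1}c_L(H)|D_L|^2$. With $\boldsymbol\Gamma$ denoting Euler's function, we have
\[
c_L(\omega^\alpha)=-\frac{\boldsymbol\Gamma(\alpha+1)\sin(\pi\alpha/2)}\pi\,\frac{\boldsymbol\Gamma(L-\alpha/2)}{\boldsymbol\Gamma(L+1+\alpha/2)},\qquad L\ge1 .
\]
Since $H=m^{-\alpha}\partial_\alpha(m\omega)^\alpha$, differentiating this formula gives $|c_L(H)|\le CL^{-\alpha-1}(1+|\ln(L/m)|)$. Insert the series in \eqref{eq:norm}. The terms with $L>n/2$ contribute $O((m/n)^{3/4}\ln n)=o(1)$. For the other terms, the Cauchy--Schwarz inequality yields
\[
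1\le Cm^{-\alpha}\sum_{m<L\le n/2}L^{-\alpha-1}t_L^2 .
\]
For $1\le i\le n/2$, \eqref{eq:varq} and the assumption on $a_{L-1}-a_L$ now give
\[
\var T_i\ge\kappa_4\sum_{m<L\le n/2}(a_{L-1}-a_L)\,t_L^2\ge m^\alpha/C .
\]
Thus $\sigma_n^2\asymp m^\alpha/n$.

\medskip\noindent\textbf{Lindeberg's condition.} Write $\gamma=\gamma^{(1)}+\gamma^{(2)}$, where $\gamma^{(2)}$ collects the jumps of absolute size larger than $M$. Let $T_i^{(1)}$ be built from $\gamma^{(1)}$ with the same weight $w_m$. The process $\gamma^{(1)}$ has all moments, so \eqref{eq:lyap} with some $p>2$ gives
\[
(n\sigma_n)^{-p}\sum_i\E|T_i^{(1)}|^p\le C_M(m^\alpha/n)^{p/2-1}\to0 .
\]
For $\gamma^{(2)}$ and $p=2$, the constants in \eqref{eq:ros} tend to zero as $M\to\infty$. Moreover
\[
\big||\Gamma_{n,i}|^2-|\Gamma_{n,i}^{(1)}|^2\big|\le|\Gamma_{n,i}^{(2)}|\,\big(|\Gamma_{n,i}|+|\Gamma_{n,i}^{(1)}|\big).
\]
The Cauchy--Schwarz inequality and the argument for \eqref{eq:lyap} give $\sum_i\E(T_i-T_i^{(1)})^2\le\epsilon_M\,nm^\alpha$, with $\epsilon_M\to0$. These two bounds imply Lindeberg's condition for the variables $(T_i-\E T_i)/(n\sigma_n)$, and the theorem follows.
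\end{proof}

\section{Conclusion}\label{sec:conc}

In finite dimensional models, the finiteness of $\E\,\cE^2$ decides exactly when the broadband Whittle estimator of a long range dependent trawl process has the parametric rate. When the number of parameters grows, the law of the seed affects the rate for the memory parameter, and not only the limiting variance.

Several questions are not settled here. Theorem~\ref{th:sieve} uses \ref{A5}, which holds for all the trawl processes of \cite[Proposition~2]{DRR} but is stronger than the decay of Fourier coefficients in \ref{A2}. We do not know the sharp rate of the estimator under that decay alone. Our bounds are stated for a fixed process, and the lower bound of Remark~\ref{rem:lower} concerns the Poisson seed only. We have not identified the limit of $n\sigma_n^2/m^{\alpha^*}$ in Theorem~\ref{th:clt}. Finally, we have excluded $d^*=0$, where $c^*$ and $h^*$ are in general not separately identifiable.

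\end{document}
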